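\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\U}{\mathbf U}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\g}{\mathfrak g}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sS}{\mathsf S}
\newcommand{\tY}{\widetilde\Upsilon}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[The spectrum of open spin chains]{The spectrum of open spin chains attached to split affine $\imath$quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

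\begin{abstract}
We determine the joint spectrum of the transfer matrices of open spin chains whose two boundaries are given by split affine $\imath$quantum groups, in every untwisted type. These boundaries conserve no weight. For minuscule or quasi-minuscule sites and generic parameters, the eigenvalues are exactly the solutions of a system of functional equations, and this system is a presentation of the Bethe algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Split affine $\imath$quantum groups are coideal subalgebras of quantum affine algebras \cite{Ko14}. Under the name of generalized $q$-Onsager algebras, they describe integrable boundary conditions \cite{BB10}. The Drinfeld type presentations of Lu--Wang \cite{LW21} and Zhang \cite{Zh22} provide them with commuting currents. In classical types, the eigenvalues of these currents on restricted modules were found in \cite{Pr25,LP25}.

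A finite chain has two ends, and its conserved quantities are Sklyanin's double-row transfer matrices \cite{Sk88}. Appel and Vlaar constructed them for general quantum symmetric pairs \cite{AV24}. The basic problem is to find their spectrum. For closed chains, Frenkel and Hernandez expressed the eigenvalues through $q$-characters \cite{FH15}. Their method works on one weight space at a time, and a split boundary conserves no weight.

In rank one the problem has been treated by the off-diagonal Bethe ansatz \cite{CYSW13}, by separation of variables \cite{KMN14}, and by a functional equation of Lazarescu and Pasquier \cite{LaP14}. The fusion relations of the $q$-Onsager algebra are studied in \cite{BGL25}. In higher rank there are results for particular series and boundaries, such as \cite{Do00,S+17,MN19}. The recent papers \cite{BG26,ALPV26} concern rank one and the abelian part of the K-matrix, respectively. We know of no determination of the spectrum for split boundaries in general type.

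\subsection{Main results}
Let $W$ be a tensor product of fundamental modules of minuscule or quasi-minuscule highest weight. Such modules exist in every type. The fundamental transfer matrices $T_i(z)$ on $W$ depend polynomially on parameters $u=(u_i)$, which compare the two boundaries.

Our main result is Theorem \ref{main}. For generic inhomogeneities and for $u$ outside a hypersurface, rational functions $t_i(z)$ form a joint eigenvalue of the $T_i(z)$ \emph{if and only if} they satisfy three conditions:
\begin{enumerate}
\item they are invariant under $z\mapsto z^{-1}$ and have a prescribed value at $0$;
\item at the points with $z^2\in q^\Z$, they satisfy certain \emph{boundary relations};
\item at all other points, the functions obtained from them by fusion obey pole bounds read off from the $q$-character of $W$.
\end{enumerate}
Moreover, these conditions generate all relations of the algebra of transfer matrices. In Theorem \ref{baxter} we derive from them a recursion for all eigenvalues, valid for suitable sites in every type except $E_8$. It extends the equation of \cite{LaP14} to higher rank.

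We regard a transfer matrix as a zonal spherical function of the quantum loop algebra evaluated on the R-matrix; see \cite{Le04} for such functions in finite type. A universal form of the KT-relation of Gombor and Pozsgay \cite{GP21} shows that spherical functions are controlled by their top weight components. This yields the fusion rule. It also yields the boundary relations, which have no counterpart for closed chains.

To exclude spurious solutions, we show that the solution scheme is finite over the space of $u$ and compute its fiber at $u=0$. There the pole bounds cut out the Newton polytope of the $q$-character. The eigenvalues at $u=0$ have the same form as those of the commuting currents mentioned above.

We do not treat sites of higher spin. For $u$ on the exceptional hypersurface, we show only that the eigenvalues are among finitely many solutions. The constants in the boundary relations come from a finite procedure rather than a closed formula; they vanish in type $A$.

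\subsection{Organization}
Section \ref{prel} collects the known facts that we use. Section \ref{eqs} introduces the functional equations and states the theorems. The properties of spherical functions are verified in Section \ref{sph}. The two theorems are proved in Sections \ref{compl} and \ref{bax}.

\section{Preliminaries}\label{prel}

\subsection{Quantum loop algebras}
Let $\g$ be a simple Lie algebra with nodes $\I_0$, root lattice $\sQ$, fundamental weights $\omega_i$ and symmetrizers $d_i$. Put $\I=\I_0\cup\{0\}$. Fix a transcendental $q\in\C$ with $0<|q|<1$, together with its fractional powers, and put $q_i=q^{d_i}$. Let $\U$ be the untwisted quantum affine algebra at level zero, with
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i\qquad(i\in\I).
\]
We follow \cite{FH15} for the Drinfeld generators $x^\pm_{i,r},h_{i,r}$. Let $\U^0$ be generated by the $K_i^{\pm1}$ and $h_{i,r}$. Modules are finite-dimensional of type 1, and weights are weights of $\g$. The twist of $V$ by $E_0\mapsto zE_0$, $F_0\mapsto z^{-1}F_0$ is denoted by $V(z)$.

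By \cite{Da98}, $\Delta(h_{i,r})$ lies in $h_{i,r}\otimes1+1\otimes h_{i,r}+\sum_{\beta>0}\U_{-\beta}\otimes\U_\beta$. Taking commutators with $h_{i,\pm1}$ gives
\begin{equation}\label{cop}
\Delta(x^+_{i,r})\in x^+_{i,r}\otimes 1+\sum_{\beta>0}\U_{\alpha_i-\beta}\otimes\U_\beta .
\end{equation}

We use $q$-characters as in \cite{FR99,FM01}. A monomial $m=\prod Y_{i,a}^{m_{i,a}}$ stands for the $\ell$-weight
\[
\psi_i^m(t)=\prod_a\Big(q_i\frac{1-q_i^{-1}at}{1-q_iat}\Big)^{m_{i,a}}.
\]
For dominant $m$, the simple module $L(m)$ has $q$-character $m\bar\chi_m$, where $\bar\chi_m$ is a polynomial in the $A_{i,a}^{-1}$ with constant term $1$. A tensor product of simple modules is simple if the spectral parameters of different factors lie in different cosets of $q^\Z$. Put $V_i=L(Y_{i,1})$. Let $\cM$ be the set of dominant monomials in the $Y_{i,q^s}$, $s\in\Z$.

The first T-system relation \cite{He06}, in the order given by \cite{Ch02}, is the exact sequence
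\begin{equation}\label{Tsys}
0\to L(m)\to V_i(aq_i^{-1})\otimes V_i(aq_i)\to L(mA_{i,a}^{-1})\to0,
\end{equation}
where $m=Y_{i,aq_i^{-1}}Y_{i,aq_i}$.

\subsection{The R-matrix}
The universal R-matrix satisfies $\cR\Delta=\Delta^{\rm op}\cR$. It has the forms
\[
\cR=\Theta\,\Omega=\cR^+\cR^0\cR^-\Omega
\]
\cite{Da98,FH15}. Here $\Theta\in\U^+\widehat\otimes\U^-$, and $\Omega$ acts by $q^{-(\mu,\nu)}$ on weights $\mu,\nu$. The nonconstant terms of $\cR^+$ raise the weight in the first factor and lower it in the second. Those of $\cR^-$ do the opposite. The part of $\cR^-$ of weight $(-\alpha_j,\alpha_j)$ is a nonzero multiple of $\sum_{r\ge1}K_j^{-1}x^-_{j,r}\otimes x^+_{j,-r}K_j$. Finally,
\[
\cR^0=\exp\sum_{r>0}\sum_{i,j}\beta^r_{ij}\,h_{i,r}\otimes h_{j,-r},
\]
with symmetric invertible matrices $\beta^r$.

Let $\langle n,m\rangle$ be the value of $\cR^0\Omega$ on a pair of $\ell$-weights. It is bimultiplicative, and the formula for $\beta^r$ gives
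\begin{equation}\label{pair}
\langle A_{i,b}^{-1},m\rangle=\psi_i^m(b^{-1})^{-1},\qquad \langle n,A_{i,b}^{-1}\rangle=\psi_i^n(b^{-1}).
\end{equation}
Up to a constant, $\langle Y_{i,a},Y_{j,a'}\rangle$ is a convergent product of integer powers of the factors $1-q^sa/a'$, with $s\in\Z$ bounded below.

For tensor products $V,V'$ of simple modules, let $R_{V,V'}$ be $\cR$ divided by its eigenvalue on the highest vector. It is rational in the spectral parameters and equals $(R_{V',V})_{21}^{-1}$. It is regular when the parameters of $V$ and $V'$ lie in different cosets of $q^\Z$. Write $\check R$ for $R$ followed by the flip.

\subsection{Split $\imath$quantum groups}
Let $\sigma$ be the anti-involution of $\U$ with
\[
\sigma(E_i)=a_iF_i,\qquad\sigma(F_i)=a_i^{-1}E_i,\qquad\sigma(K_i)=K_i,
\]
where $a_i=1$ for $i\ne0$. Let $V^\sigma$ be the dual of $V$ with respect to $\sigma$. Then $V(z)^\sigma=V^\sigma(z^{-1})$, and $\Omega$ identifies $(V\otimes V')^\sigma$ with $V^\sigma\otimes V'^\sigma$. Hence $L(Y_{i,a})^\sigma\cong L(Y_{i,\gamma_i/a})$ for some constants $\gamma_i$. Dualizing \eqref{Tsys} shows that $\gamma_i=\gamma_j$ for adjacent nodes. We fix $a_0$ so that all $\gamma_i=1$. Then $L(m)^\sigma\cong L(m^\sigma)$, where $m^\sigma$ is obtained by $Y_{i,a}\mapsto Y_{i,1/a}$.

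The split $\imath$quantum group with parameters $\varsigma_i\in\C^\times$ is generated by the elements $F_i+\varsigma_iE_iK_i^{-1}$, $i\in\I$. It has a quasi K-matrix \cite{BW18,BK19,AV22}. This is a series $\Upsilon_\varsigma=\sum_{\nu\in2\mathbb N\I}\Upsilon_\nu$, with $\Upsilon_\nu\in\U^+_\nu$ and $\Upsilon_0=1$, such that
\begin{equation}\label{qK}
(F_i+\varsigma_iE_iK_i^{-1})\Upsilon_\varsigma=\Upsilon_\varsigma(F_i+\varsigma_iK_iE_i).
\end{equation}
Let $B_i$ and $B_i'$ be the generators for $\varsigma_i=-q_i^{-2}a_i^{-1}$ and $\varsigma_i'=-a_i^{-1}$. Put $\Upsilon=\Upsilon_\varsigma$ and $\tY=\Upsilon_{\varsigma'}^{-1}$.

A vector $x$ is called \emph{invariant} if all $B_ix=0$. A functional $f$ is called \emph{invariant} if all $fB_i'=0$. Since $\Delta(B_i)=B_i\otimes K_i^{-1}+1\otimes B_i$, and likewise for $B_i'$, tensor products of invariants are invariant.

\section{Functional equations for the spectrum}\label{eqs}

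\subsection{Spherical functions}
For a module $V$, identify $V(z)\otimes V^\sigma(z^{-1})$ with $\End V(z)$. Then $a\in\U$ acts by $M\mapsto a_{(1)}M\sigma(a_{(2)})$. By \eqref{qK}, $\Upsilon$ is an invariant vector and $M\mapsto\Tr(\tY M)$ is an invariant functional. Both are power series in $z$.

For $V=L(m)$ of highest weight $\lambda$, call this module $X_m(z)$. Divide the two invariants by their components of weight $2\lambda$, and call the results $x_m(z)$ and $f_m(z)$. They are supported on weights in $2\lambda+2\sQ$. The \emph{spherical function} $\varphi_m(z)$ is the functional $a\mapsto f_m(z)(a\,x_m(z))$ on $\U$. Functionals on $\U$ are multiplied by means of $\Delta$. Put $\varphi_i=\varphi_{Y_{i,1}}$ and
\[
\Sigma=\{z\mid z^2\in q^\Z\},\qquad c_i(z)=\frac{(1-z^2)^2}{(1-q_i^2z^2)(1-q_i^{-2}z^2)}.
\]

\begin{proposition}\label{fusion}
Let $m,m'$ be dominant monomials.
\begin{enumerate}
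\item[(a)] $x_m(z)$ and $f_m(z)$ are rational. They are regular wherever $X_m(z)$ is simple; for $m\in\cM$ this includes $\C^\times\setminus\Sigma$.
\item[(b)] $\varphi_m(z^{-1})=\varphi_{m^\sigma}(z)$, and $\varphi_m(z)$ commutes with $\varphi_{m'}(w)$.
\item[(c)] Extend $c(A_{i,a}^{-1})=c_i(az)$ multiplicatively. Then
\[
\varphi_m(z)\varphi_{m'}(z)=\sum_p[L(m)\otimes L(m'):L(p)]\;c(p/mm')\,\varphi_p(z).
\]
\end{enumerate}
\end{proposition}

The rationality in (a) is known \cite{AV25}. Write $g[b,r]$ for the coefficient of $(z-b)^r$ in the Laurent expansion of $g(z)$ at $b$.

\begin{proposition}[Boundary relations]\label{bdry}
For $b\in\Sigma$ and $r<0$ there is an identity
\begin{equation}\label{brel}
\varphi_i[b,r]=\sum \gamma\;\varphi_{j_1}[b_1,r_1]\cdots\varphi_{j_k}[b_k,r_k].
\end{equation}
The sum is finite and the $\gamma$ are constants. In each term, $k\ge0$, $b_l\in\Sigma$, $r_l\ge0$, and $\omega_{j_1}+\dots+\omega_{j_k}<\omega_i$ in the dominance order.
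\end{proposition}

We fix such identities, with right side zero whenever the left side vanishes. Only finitely many right sides are nonzero, and they depend only on $\g$ and $q$. If $\omega_i$ is minuscule, \eqref{brel} says that $\varphi_i$ has no poles on $\Sigma$.

\subsection{Transfer matrices}
Call $V_j$ \emph{basic} if $\omega_j$ is minuscule or is the highest short root (the highest root, in simply laced types). Fix
\[
W=V_{j_1}(\xi_1)\otimes\dots\otimes V_{j_N}(\xi_N),
\]
where all $V_{j_r}$ are basic and
\[
\xi_r\xi_s\notin q^\Z\ \text{ for all }r,s,\qquad \xi_r/\xi_s\notin q^\Z\ \text{ for }r\ne s.
\]
For $u\in\C^{\I_0}$ and $\beta=\sum\beta_i\alpha_i$, put $u^\beta=\prod u_i^{\beta_i}$. Let $\mathsf u$ act by $u^\beta$ on the weight $2\lambda-2\beta$ of $X_m(z)$, and by zero on the other weights. Define
\begin{equation}\label{T}
T_m(z)=(1\otimes f_m(z)\mathsf u)\,R_{W,X_m(z)}\,(1\otimes x_m(z))\in\End W,
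\end{equation}
and put $T_i=T_{Y_{i,1}}$. The algebra $\mathcal B_u$ generated by the values of the $T_m(z)$ is the \emph{Bethe algebra}.

Written as a trace over $L(m)^\sigma$, \eqref{T} takes Sklyanin's form $\Tr(K^+R\,K^-R^{\,t})$. The functional $f_m\mathsf u$ is invariant for the parameters $\varsigma_i'u_i$, where $u_0=u^{-\theta}$ and $\theta$ is the highest root. Thus one boundary has parameters $\varsigma_i$ and the other has parameters $\varsigma'_iu_i$.

\subsection{The main theorem}
Let $m_+$ be the highest monomial of $W$. Write each $\ell$-weight of $W$ as $n=m_+\prod A_{i,b}^{-v_{i,b}(n)}$, and put
\begin{equation}\label{tn}
Q^n_i(z)=\prod_b\Big(\frac{1-zb}{1-z/b}\Big)^{v_{i,b}(n)},\qquad
t^n_m(z)=\prod_{i,a}\Big(\frac{Q_i^n(azq_i^{-1})}{Q^n_i(azq_i)}\Big)^{m_{i,a}}.
\end{equation}
Define also
\[
\mathbf a_i(z)=u_i\,c_i(z)\,\psi_i^{m_+}(z)\,\psi_i^{m_+}(z^{-1}),\qquad \rho_i(z)=\langle m_+,Y_{i,z}Y_{i,1/z}\rangle .
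\]
The function $\rho_i$ is regular and nonzero on $\Sigma$. Extend $\mathbf a(A_{i,a}^{-1})=\mathbf a_i(az)$ multiplicatively.

Let $M(m)=\bigotimes V_i(a)^{\otimes m_{i,a}}$. Given rational functions $t_i(z)$, $i\in\I_0$, define $t_m(z)$ for $m\in\cM$ by the unitriangular system
\begin{equation}\label{fused}
\prod_{i,a}t_i(az)^{m_{i,a}}=\sum_p[M(m):L(p)]\;\mathbf a(p/m)\,t_p(z).
\end{equation}

\begin{definition}
The \emph{functional equations} of the chain are the following conditions on $(t_i(z))_{i\in\I_0}$.
\begin{enumerate}
\item[(E1)] $t_i(z^{-1})=t_i(z)$ and $t_i(0)=\sum_\beta\dim(V_i)_{\omega_i-\beta}\,u^\beta$.
\item[(E2)] The functions $\rho_it_i$ satisfy \eqref{brel} in place of the $\varphi_i$, with each term multiplied by $u^{\omega_i-\omega_{j_1}-\dots-\omega_{j_k}}$.
\item[(E3)] For $m\in\cM$ and $z_0\in\C^\times\setminus\Sigma$, the order of the pole of $t_m$ at $z_0$ is at most the largest such order among the $t^n_m$.
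\end{enumerate}
\end{definition}

The conditions bound the poles of $t_i$, so $t_i$ lies in a fixed finite-dimensional space. They are then polynomial equations in $u$ and the coordinates of the $t_i$. Let $\cF$ be the commutative $\C[u]$-algebra that they define, and let $\cF_u$ be its fiber at $u$.

\begin{theorem}\label{main}
Let $\g$ be of any type.
\begin{enumerate}
\item[(a)] For every $u$, the functional equations have finitely many solutions, and every joint eigenvalue of the $T_i(z)$ is one of them.
\item[(b)] There is a polynomial $D(u)$, with $D(0)\ne0$, such that $t_i\mapsto T_i$ is an isomorphism $\cF_u\to\mathcal B_u$ whenever $D(u)\neq0$. For these $u$, the solutions are exactly the joint eigenvalues.
\item[(c)] If all sites are minuscule, $D$ can be chosen so that there are exactly $\dim W$ solutions, each with a one-dimensional eigenspace.
\end{enumerate}
\end{theorem}

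\begin{remark}
For $\mathfrak{sl}_2$, the function $t$ has at most simple poles, at the points $(\xi_rq^2)^{\pm1}$. Condition (E3) for $m=Y_{q^{-1}}Y_q$ requires $t(z/q)t(zq)-\mathbf a(z)$ to be regular at $z=\xi_rq$. This gives $N$ quadratic equations in $N$ unknowns, of the kind found by separation of variables in \cite{KMN14}.
\end{remark}

\subsection{A recursion for the eigenvalues}
Let $m_-$ be the lowest monomial of $W$, and put $Z_i(z)=\prod_b(1-z/b)^{v_{i,b}(m_-)}$. In every type except $E_8$ there are basic sites for which all $Z_i$ have simple roots; see \S\ref{sites}.

The series $\bar\chi_m$ for $m=Y_{i,q_i^{-1}}Y_{i,q_i^{-3}}\cdots Y_{i,q_i^{1-2k}}$ stabilizes in each degree as $k\to\infty$ \cite{He06,HJ12}. Call the limit $\bar\chi_i^\infty=1+A_{i,1}^{-1}+\cdots$.

Given functions $y_i(z)$ and a series $\bar\chi$ in the $A_{j,a}^{-1}$, define $\bar\chi(z)$ as follows: multiply each $A_{j,a}^{-1}$ by $\mathbf a_j(az)$, and then substitute $Y_{i,a}\mapsto y_i(az)$. We write $\C(z)[[u]]$ for power series in $u$ with rational coefficients.

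\begin{theorem}\label{baxter}
Suppose that all $Z_i$ have simple roots. For each $\ell$-weight $n$ of $W$, there is a unique joint eigenvalue $t_m(z)\in\C(z)[[u]]$ with constant term $t^n_m$. It has the form
\begin{equation}\label{TQ}
t_m(z)=\bar\chi_m(z)\prod_{i,a}y_i(az)^{m_{i,a}},\qquad y_i(z)=\frac{Q_i(zq_i^{-1})}{Q_i(zq_i)},
\end{equation}
with $Q_i\in\C(z)[[u]]$, $Q_i(0)=1$ and $Q_i|_{u=0}=Q_i^n$. The coefficients of $Q_i$ are regular at $\infty$, and those of $Z_iQ_i$ have no poles in $\C\setminus\Sigma$. For some $C_i\in\C[[u]]$,
\begin{equation}\label{refl}
Q_i(z)\,Q_i(z^{-1})=C_i\,\bar\chi_i^\infty(z).
\end{equation}
These properties and {\rm(E2)} determine the $Q_i$ order by order in $u$, by partial fractions.
\end{theorem}

\section{Verification of the relations among spherical functions}\label{sph}

\subsection{Invariant functionals}
The next identity is a universal form of the KT-relation. Its use as a recursion follows \cite{GP21}. Write $\cR=\sum r\otimes s$.

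\begin{lemma}\label{KT}
Let $f$ be an invariant functional on a module $X$, and let $v\in X_\mu$. In the completion of $\U^+K_{-\mu}$,
\[
\sum f(sv)\,\tY r=\sum f(rv)\,\sigma(s)\tY .
\]
\end{lemma}
\begin{proof}
Put $\bar B_i=F_i+\varsigma_i'K_iE_i$. Then $\tY B_i'=\bar B_i\tY$ and $\sigma(B_i'K_i)=-\bar B_i$. Apply $f$ to either factor of $\cR\Delta(B_i')=\Delta^{\rm op}(B_i')\cR$, and use that $\cR$ commutes with $K_i\otimes K_i$. We find that each side of the asserted identity, as a function $P(v)$, satisfies
\[
P(K_i^{-1}v)B_i'+P(B_i'v)=\bar B_iP(v).
\]
The difference of the two sides is $\sum_{\nu\in\mathbb N\I} P_\nu(v)K_{-\mu}$, with $P_\nu(v)\in\U^+_\nu$ and $P_0=0$. Suppose that $\nu$ has least height with $P_\nu\neq0$. The part of degree $\nu-\alpha_i$ of the displayed equation reads $[P_\nu(v),F_i]=0$. As this holds for all $i\in\I$, we get $P_\nu=0$ by \cite[1.2.15, 3.1.6]{Lu93}, a contradiction.
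\end{proof}

\begin{lemma}\label{top}
Let $\lambda$ be a maximal weight of $X$, and let $f$ and $x$ be invariant.
\begin{enumerate}
\item[(a)] If $f$ vanishes on a $\U^0$-stable subspace $X'\subset X_\lambda$, then it vanishes on $\U X'$.
\item[(b)] If $\ker f$ contains no nonzero submodule, then $h_{j,r}=h_{j,-r}$ on $X_\lambda$.
\item[(c)] If $x$ generates $X$, then its component $x_\lambda$ generates $X_\lambda$ over $\U^0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Evaluate Lemma \ref{KT} on the highest vector of $V_j(y)$. Let $b_+$ and $b_-$ be vectors of weights $\omega_j$ and $\omega_j-\alpha_j$ in $V_j(y)^\sigma\cong V_j(y^{-1})$. Put
\[
G^\pm(y)=\exp\sum_{r>0}\sum_i\beta_{ij}^r\frac{[r]_{q_j}}{r}h_{i,\pm r}\,y^r .
\]

(a) We may assume that $X=\U X'$. Then $X$ is generated from $X'$ by the $x^-_{j,r}$. Suppose that $f$ vanishes on all weights $\ge\mu$, and take $v\in X_\mu$. Pair the identity with $b_-$. Every weight of $V_j$ other than $\omega_j$ is $\le\omega_j-\alpha_j$. So all terms vanish except the one on the right in which $s$ sends $b_-$ to $b_+$. By the factorization of $\cR$, we obtain
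\[
f\Big(G^+(y)\sum_{r\ge1}(y/q_j)^rx^-_{j,r}v\Big)=0.
\]
Let $\sS$ be the shift $x^-_{j,r}\mapsto x^-_{j,r+1}$. By \eqref{pair}, conjugation by $G^+(y)$ acts on the $x^-_{j,r}$ as $(1-\sS y/q_j)/(1-\sS yq_j)$. Hence $f\big(\sum_{r\ge1}(q_jy)^rx^-_{j,r}G^+(y)v\big)=0$.

Since $G^+(y)$ is invertible on $X_\mu[[y]]$, we get $f(x^-_{j,r}X_\mu)=0$ for $r\geq1$. On $X$, the $x^-_{j,r}$ satisfy a linear recurrence with nonzero extreme coefficients, so this holds for all $r$. Now (a) follows by descending induction on weights.

(b) Take $v\in X_\lambda$ and pair the identity with $b_+$. Only $\cR^0\Omega$ contributes, so $f(G^-(y)v)=f(G^+(y)v)$. The image of each coefficient of $G^+-G^-$ on $X_\lambda$ is $\U^0$-stable, hence zero by (a). Take logarithms and use the invertibility of $\beta^r$.

(c) Let $\Gamma$ act by $q^{(\mu,\mu)/2}$ on weight $\mu$. Then $\Gamma^{-1}\sigma(B_i)K_i\Gamma$ is proportional to $B_i'K_i$. Hence $x\circ\Gamma$ is an invariant functional on $X^\sigma$. The weight zero part of $\U$ acts on $X_\lambda$ through $\U^0$. So the annihilator $X'$ of $\U^0x_\lambda$ in $X^\sigma_\lambda$ is $\U^0$-stable. By (a), $x$ vanishes on $\U X'$. Thus $X'$ kills $\U x=X$, and $X'=0$.
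\end{proof}

\subsection{Proof of Proposition \ref{fusion}}
By Lemma \ref{top}, an invariant vector or functional of a simple module is determined by its top component. As $X_m(z)$ is simple for generic $z$, the linear equations for $x_m$ and $f_m$ have unique normalized solutions over $\C(z)$. Suppose that one of them has a pole at a point where $X_m$ is simple. Its leading coefficient is then a nonzero invariant with zero top component, which is impossible. This proves (a).

For (b), both sides of each identity are, for generic $z,w$, the normalized spherical function of the same simple module.

We prove (c) in three steps. Write $m_w$ for $m$ with its spectral parameters multiplied by $w$.

\emph{Step 1.} The functional
\[
\Phi_V(a)=\Tr_{V(z)}\big(\tY a_{(1)}\Upsilon\sigma(a_{(2)})\big)
\]
is additive on exact sequences. We have $\Phi_{L(m)}=\kappa_m\varphi_m$, where $\kappa_m\in1+z\C[[z]]$ is the product of the top diagonal entries of $\Upsilon$ and $\tY$. For generic $w$, uniqueness gives
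\[
\Phi_{L(m)\otimes L(m')(w)}=\kappa_{mm'_w}\,\varphi_m(z)\varphi_{m'}(wz).
\]
The coefficients of both sides in $z$ are Laurent polynomials in $w$, so this also holds at $w=1$. Hence (c) holds with $\kappa_p/\kappa_{mm'}$ in place of $c(p/mm')$.

\emph{Step 2.} Let $k$ be dominant and $w$ generic. Multiply the identity of Step 1 by $\varphi_{k_w}$, and compare it with the same identity for $m$ and $m'k_w$. The $\varphi_{pk_w}$ are linearly independent, being generically matrix coefficients of distinct simple modules. So for each composition factor $L(p)$,
\[
\kappa_{pk_w}/\kappa_{mm'k_w}=\kappa_p/\kappa_{mm'}.
\]
Again we may put $w=1$. Take $k$ so divisible that $pk$ is reached from $mm'k$ by steps of the form \eqref{Tsys}, each multiplied by a dominant monomial. It then remains to show that the ratio $\kappa_{mA_{i,1}^{-1}}/\kappa_m$ belonging to \eqref{Tsys} equals $c_i(z)$.

\emph{Step 3.} In this step write $q$ for $q_i$, $V_a$ for $V_i(a)$, and $x(z),f(z)$ for the invariants of $X_{Y_{i,1}}(z)$. Let $v_+$ be the highest vector and $v_-=F_iv_+$. By parity and $B_i$-invariance, the part of $x(z)$ in $\operatorname{span}(v_\pm)^{\otimes2}$ is $v_+\otimes v_++\epsilon\,v_-\otimes v_-$ with $\epsilon$ constant. The same is true for $f(z)$.

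Put $M=V_{z/q}\otimes V_{zq}$ and $M'=V_{q/z}\otimes V_{1/(zq)}\cong M^\sigma$. Let $\eta\in M^*$ be the top covector of the quotient in \eqref{Tsys}, and let $s\in M'$ be the corresponding singular vector. Neither depends on $z$. The normalized invariants of $M\otimes M'$ given by $\Upsilon$ and $\tY$ are
\begin{align*}
x&=(\check R_{V_{q/z},M}\otimes1)\big(x(q/z)\otimes x(zq)\big),\\
f&=\big(f(z/q)\otimes f(1/(zq))\big)(1\otimes\check R_{V_{zq},M'}).
\end{align*}
This follows from uniqueness after a generic shift of $V_{zq}$, and then by specialization as in Step 1.

Up to a nonzero constant, the desired ratio is the product of $(\eta\otimes v_+^*\otimes v_-^*)(x)$ and $f(v_-\otimes v_+\otimes s)$. On $v_+^*\otimes\eta$ and on $v_+\otimes s$, only $\cR^0\Omega$ acts. By \eqref{pair}, these two numbers are constant multiples of
\[
\frac{1-z^{-2}}{1-q^2z^{-2}}\qquad\text{and}\qquad\frac{1-z^2}{1-q^2z^2}.
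\]
The ratio equals $1$ at $z=0$, so it is $c_i(z)$. \qed

\subsection{Proof of Proposition \ref{bdry}}
Fix $b\in\Sigma$, and note that $b^{-1}\in bq^\Z$. Consider functionals $\varphi(a)=f(ax)$, where $x$ and $f$ are invariants of a module $X$ such that:
\begin{itemize}
\item the weights of $X$ are $\le2\omega_i$;
\item the spectral parameters of its $\ell$-weights lie in $bq^\Z$;
\item $x$ and $f$ are supported on weights in $2\omega_i+2\sQ$.
\end{itemize}
Laurent coefficients of $\varphi_j$ at a point $b'$ are realized on the truncations of $X_{Y_{j,1}}(z)$ modulo powers of $z-b'$. So $\varphi_i[b,r]$ is of this kind, and so are the products in \eqref{brel} with $b_l\in bq^\Z$.

Passing to a subquotient, we make $X$ \emph{minimal}: $x$ generates $X$, and $\ker f$ contains no nonzero submodule. Let $\mu$ be a maximal weight of $X$. By Lemma \ref{top}(a,c), the \emph{top functional} $h\mapsto f(hx_\mu)$ on $\U^0$ is nonzero. It depends only on $\varphi$ and $\mu$. In particular, $\mu=2\lambda$ with $\lambda\le\omega_i$ dominant.

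The top functional of $\varphi_i(z)$ is the character $Y_{i,z}Y_{i,1/z}$, which is regular in $z$. Thus, for $r<0$, the minimal module of $\varphi_i[b,r]$ does not have the weight $2\omega_i$.

We claim that the top functional of any $\varphi$ at a maximal weight $2\lambda$ agrees with that of a combination of products as in \eqref{brel}, with $\sum\omega_{j_l}=\lambda$. Subtracting this combination removes $2\lambda$ from the minimal module and introduces only lower weights. So the claim proves the proposition, by induction over the finite set of dominant $\lambda<\omega_i$.

Put $P_j^\pm(t)=\exp(-\sum_{r>0}h_{j,\pm r}t^r/[r]_{q_j})$. By \cite{CP01}, $P_j^+$ acts on $X_{2\lambda}$ as a polynomial of degree $2\lambda_j$ with invertible leading coefficient $e$, and $P^-_j(t)=e^{-1}t^{2\lambda_j}P_j^+(t^{-1})$. Lemma \ref{top}(b) gives $P_j^+=P_j^-$, so $e^2=1$. The eigenvalues of $e$ are products of an even number of elements of $bq^\Z$, so they lie in $q^\Z$. Hence $e=1$, and $P^+_j$ is palindromic.

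Therefore $\U^0$ acts on $X_{2\lambda}$ through the assignment
\[
P_j^\pm(t)\mapsto\prod_{l=1}^{\lambda_j}(1-tz_{j,l})(1-t/z_{j,l}).
\]
Its image is the ring $\mathcal D$ of Laurent polynomials in the $z_{j,l}$ that are invariant under inversions and under permutations of $l$ for each $j$. The top functional of $\varphi$ kills an ideal $J\subset\mathcal D$ of finite codimension, supported at points with coordinates in $bq^\Z$. As $\mathcal D$ is a direct summand of $\C[z_{j,l}^{\pm1}]$, the functional extends to $\C[z_{j,l}^{\pm1}]/(J)$. So it is a combination of Taylor coefficients, at such points, of the character $\prod Y_{j,z_{j,l}}Y_{j,1/z_{j,l}}$. This character is the top functional of $\prod\varphi_j(z_{j,l})$, and the claim follows. \qed

\section{Verification of completeness}\label{compl}

\subsection{Poles of R-matrices}
Let $V$ be simple, and let $v_+$ be the highest vector of $L(m)$. The block
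\[
G_{V,m}(z)=(1\otimes v_+^*)R_{V,L(m)(z)}(1\otimes v_+)\in\End V
\]
comes from $\cR^0\Omega$ alone. By \eqref{pair}, its eigenvalue on the $\ell$-weight with exponents $v_{i,b}$ is $\prod\psi_i^m(z/b)^{-v_{i,b}}$. See \cite{GW23} for related results on poles.

\begin{lemma}\label{pole}
At every $z_0\in\C^\times$, the matrices $R_{V,L(m)(z)}$ and $G_{V,m}(z)$ have poles of the same order.
\end{lemma}
\begin{proof}
The leading coefficient of $\check R$ at $z_0$ is a nonzero homomorphism $\phi:V\otimes L\to L\otimes V$, where $L=L(m)(z_0)$. The subspace $V\otimes v_+$ generates $V\otimes L$, and by \eqref{cop} it is stable under all $x^+_{i,r}$. Hence $\phi(V\otimes v_+)$ contains a nonzero vector killed by all $x^+_{i,r}$. By \eqref{cop} again, its component of greatest height in $L$ is killed by all $x_{i,r}^+\otimes1$. That component lies in $v_+\otimes V$. So the leading coefficient has a nonzero top block.
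\end{proof}

\subsection{Basic modules}\label{sites}
Let $V=V_j$ be basic, with lowest monomial $m_-$. Define exponent vectors $v(n)$ as before, and let $\Pi$ be their convex hull. By \cite{FM01}, $0\le v(n)\le v(m_-)$ and $m_-=Y_{j^*,q^{r^\vee h^\vee}}^{-1}$. Here $r^\vee$ is the lacing number, $h^\vee$ is the dual Coxeter number, and $\omega_{j^*}=-w_0\omega_j$. This determines $v(m_-)$.

In simply laced types, the nonzero entries of $v(m_-)$ are the coefficients of $\alpha_j$ in distinct positive roots \cite[Proposition 2.1]{HL15}. So they equal $1$ if $\omega_j$ is minuscule. If $\omega_j$ is the highest root, at most one entry is $2$ and the others are $1$.

For the highest short root in the other types, $v_{i,q^s}(m_-)$ is $1$ for the following $s$ and $0$ otherwise. This is checked by multiplying out the $A_{i,q^s}$.
\begin{itemize}
\item $B_l$: $s=2i,\ 4l-2-2i$.
\item $C_l$, $l\ge3$: $s=2,2l$ for $i=1$; $s=i\pm1,\ 2l+2-i\pm1$ for $1<i<l$; $s=l,l+2$ for $i=l$.
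\item $F_4$: $\{6,12\}$, $\{4,8,10,14\}$, $\{2,6,8,10,12,16\}$, $\{1,7,11,17\}$ for $i=1,2,3,4$.
\item $G_2$: $\{1,5,7,11\}$ at the short node and $\{4,8\}$ at the long node.
\end{itemize}

\begin{lemma}\label{basic}
Let $V$ be basic.
\begin{enumerate}
\item[(a)] The lattice points of $\Pi$ are the $v(n)$. All are vertices, with at most one exception $v(n_*)$. This point is the midpoint of an edge of length two, parallel to a coordinate axis $(k,b)$.
\item[(b)] If $n_*$ exists, its $\ell$-weight space contains a plane on which $\U^0$ acts by $n_*A_{k,b}A_{k,\sS}^{-1}$, for a Jordan block $\sS$ with eigenvalue $b$.
\item[(c)] The order of a pole of $R_{V,L(m)(z)}$ is the largest order of that pole among the eigenvalues of $G_{V,m}(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\omega_j$ be minuscule. The weight of a lattice point of $\Pi$ is a vertex of the weight polytope of $V$. The face of $\Pi$ above that vertex is a single $v(n)$, because weight spaces are lines. For the same reason $\U^0$ acts diagonally, and (c) follows from Lemma \ref{pole}.

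Now let $\omega_j$ be the highest short root. The nonzero weights of $V$ are the short roots, with multiplicity one. Write $n_\alpha$ for the $\ell$-weight of weight $\alpha$. The zero weight space is the sum of the spaces $S_k=\sum_rx^-_{k,r}V_{\alpha_k}$, over the short simple roots $\alpha_k$.

The line $V_{\alpha_k}$ generates a quotient of a four-dimensional Weyl module over the $k$th loop $\mathfrak{sl}_2$ \cite{CP01}. Thus $n_{-\alpha_k}=n_{\alpha_k}A_{k,b}^{-1}A_{k,b'}^{-1}$ for some $b,b'$. The shift $\sS$ on $S_k$ satisfies $(\sS-b)(\sS-b')=0$, and $\U^0$ acts on $S_k$ by $n_{\alpha_k}A_{k,\sS}^{-1}$. If $b\ne b'$, this action is diagonalizable. If $b=b'$, the Weyl module is simple and $\sS$ is a Jordan block of size two.

All coordinates but at most one take only the values $0$ and $1$ on the $v(n)$. Fixing them at $0$ or $1$ defines a face of $\Pi$, which is a point or a segment of length at most two. So a lattice point that is not a vertex is the midpoint of two monomials whose weights differ by $2\alpha_k$. These weights must be $\pm\alpha_k$, and we are in the case $b=b'$. This proves (a) and (b).

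For (c), only the Jordan block needs attention. There $G_{V,m}$ is its value on $n_{\alpha_k}$ times $g(\sS)$, where $g(b)=\psi_k^m(z/b)^{-1}$. Let $g(b)$ have a pole of order $e\in\Z$ at $z_0$. Then $g'(b)$ has a pole of order $e+1$ if $e\ne0$, and is regular if $e=0$. All these orders are at most $\max(0,2e)$, a bound attained on $n_{\alpha_k}$ or $n_{-\alpha_k}$.
\end{proof}

\subsection{The transfer matrices satisfy the equations}
Take $u_i\ne0$, and let $\mathsf t$ act by $u^{-\mu/2}$ on weight $\mu$. For a formal variable $\xi$ and a matrix coefficient $\varphi$, put
\[
\tau(\varphi)=(\pi_{W(\xi)}\otimes\varphi)\big((1\otimes\mathsf t)\cR\big).
\]
Since $(1\otimes\Delta)\cR=\cR_{13}\cR_{12}$, the map $\tau$ is an anti-homomorphism. It sends $\varphi_m(z)$ to
\[
u^{-\lambda}\,\big\langle (m_+)_\xi,\;m_z(m^\sigma)_{1/z}\big\rangle\,T_m(z),
\]
where $T_m$ is formed for $W(\xi)$.

Apply $\tau$ to the identities of Propositions \ref{fusion} and \ref{bdry}, and continue meromorphically to $\xi=1$. Using \eqref{pair}, we find that the $T_m$ commute, that $T_m(z^{-1})=T_{m^\sigma}(z)$, and that \eqref{fused} and (E2) hold. These identities are polynomial in $u$, so they hold for all $u$.

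At $z=0$, the operators $\Upsilon$ and $\tY$ on $L(m)$ are unipotent and raise weights. The two factors of $R_{W,X_m(z)}$ tend to normalized finite type versions of $\cR$ and $\cR_{21}^{-1}$. Each multiplies $\End L(m)$ by operators that weakly raise weights, and their diagonal parts cancel on weight-preserving endomorphisms. So only diagonal terms contribute to the trace. This gives the value $T_i(0)$ required in (E1).

Let $m\in\cM$ and $z_0\notin\Sigma$. Then $x_m$ and $f_m$ are regular at $z_0$. By the assumption on the $\xi_r$, at most one of the $2N$ factors of $R_{W,X_m(z)}$ is singular there. Moreover, by \eqref{pair}, the $t_m^n$ are the eigenvalues of
\begin{equation}\label{diag}
\bigotimes_r G_{V_{j_r}(\xi_r),m}(z)\,G_{V_{j_r}(\xi_r),m^\sigma}(z^{-1}).
\end{equation}
So Lemma \ref{basic}(c) gives (E3). We obtain surjections $\cF_u\to\mathcal B_u$, depending polynomially on $u$.

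At $u=0$, the functional $f_m\mathsf u$ is the top covector. Then $T_m$ is the sum of the $\cR^0\Omega$ term and of terms that lower the weight of $W$. By the formula for $\Delta(h_{i,r})$, all $T_m|_{u=0}$ are therefore simultaneously block triangular, with diagonal part \eqref{diag}.

\subsection{Finiteness}\label{fin}
Put $m^{(k)}=Y_{i,q_i}Y_{i,q_i^3}\cdots Y_{i,q_i^{2k-1}}$. The functions
\begin{equation}\label{KR}
t^n_{m^{(k)}}(z)=Q_i^n(z)/Q_i^n(zq_i^{2k})
\end{equation}
are regular when $|z|$ is large and $|zq_i^{2k}|$ is small. Suppose that $t_i\ne0$ has no poles on $\Sigma$, and that the products $\prod_{l<k}t_i(zq_i^{2l+1})$ obey (E3). It follows that
\begin{equation}\label{orbit}
\text{the orders of vanishing of $t_i$ on each $q_i^2$-orbit in $\C^\times$ have sum}\ \ge0 .
\end{equation}

Give the coordinates of $t_i$ the degree $\langle\omega_i,2\rho^\vee\rangle>0$, and give $u$ degree $0$. The top degree parts of the equations do not involve $u$. They say that $t_i(0)=t_i(\infty)=0$, that $t_i$ has no poles on $\Sigma$, and that the products $\prod t_i(az)^{m_{i,a}}$ obey (E3). By \eqref{orbit}, a nonzero $t_i$ satisfying them would have more zeros than poles on $\mathbb P^1$. So this homogeneous system has only the zero solution. By the Nullstellensatz, $\cF$ is a finite $\C[u]$-module. This proves Theorem \ref{main}(a).

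\subsection{The fiber at $u=0$}
At $u=0$ we have $t_m=\prod t_i(az)^{m_{i,a}}$ and $t_i(0)=1$, and $t_i$ has no poles on $\Sigma$.

\begin{proposition}\label{zero}
The map $\cF_0\to\End W$ is injective.
\end{proposition}
\begin{proof}
\emph{Points.} Let $(t_i)$ be a solution over $\C$. As $t_i(0)=t_i(\infty)=1$, every sum in \eqref{orbit} is zero. Hence $t_i(z)=Q_i(zq_i^{-1})/Q_i(zq_i)$ for a rational $Q_i$ with $Q_i(0)=1$. Its zeros and poles lie in the cosets $\xi_r^{\pm1}q^\Z$, since the poles of $t_i$ do. By (E1), $Q_i(z)Q_i(z^{-1})$ is $q_i^2$-periodic, hence constant. So $Q_i$ has the form \eqref{tn} for an integer vector $v$ supported on the cosets $\xi_rq^\Z$.

Fix $r$, and let $v^r$ be the part of $v$ on $\xi_rq^\Z$. Let $\Pi_r$ be the polytope of the $r$th site. The order of the pole of $t_m$ at $\xi_r$ is the linear form
\[
e_m(v^r)=\sum_{i,a}m_{i,a}\,(v_{i,a\xi_r/q_i}-v_{i,a\xi_rq_i}).
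\]
Long strings of variables telescope to $v_{i,b}$ or to $-v_{i,b}$. So on any finite set of coordinates, every integral linear form equals $e_m$ for some $m\in\cM$. Thus (E3) forces $v^r\in\Pi_r$. By Lemma \ref{basic}(a), $v=v(n)$ for an $\ell$-weight $n$ of $W$.

\emph{Local rings.} Let $S$ be the local factor of $\cF_0$ at $n$. Over $S$, write $t_i=t^n_{Y_{i,1}}\exp g_i$, where $g_i$ has nilpotent coefficients. The function $g_i$ is invariant under $z\mapsto z^{-1}$ and vanishes at $0$. Its poles lie in the cosets $\xi_r^{\pm1}q^\Z$. So it is determined by its principal parts on the cosets $\xi_rq^\Z$.

Fix $r$, and let $\pi(m)$ be the principal part of $\sum m_{i,a}g_i(az)$ at $\xi_r$. It is additive in $m$. Let $F$ be the smallest face of $\Pi_r$ containing $v^r$. Choose $m^*\in\cM$ such that $e_{m^*}$ is maximal on $\Pi_r$ exactly along $F$. Then (E3) for $m^*$ gives $\pi(m^*)=0$. Applied to $m(m^*)^k$ with $k$ large, (E3) shows that
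\[
\exp\pi(m)\ \text{ has a pole of order at most }\ \max_Fe_m-e_m(v^r).
\]

If $F$ is a vertex, we get $\pi=0$. Otherwise $F$ is the edge of Lemma \ref{basic}(a), and the bound is the absolute value of the coefficient of its coordinate in $e_m$. This coefficient is $\pm1$ for two variables $Y_\pm$, and is $0$ for all the others. Hence $\pi$ vanishes on the other variables and on $Y_+Y_-$. Also $\exp\pi(Y_+)=1+\epsilon_r/(z-\xi_r)$ for some $\epsilon_r\in S$. The inverse of this function has at most a simple pole, so $\epsilon_r^2=0$.

Thus $S$ is spanned by the products of distinct $\epsilon_r$, where $r$ runs over the sites at which $n$ has the factor $n_*$. On the diagonal part \eqref{diag}, $\epsilon_r$ acts only on the $r$th tensor factor. By Lemma \ref{basic}(b), it acts there as a nonzero nilpotent operator. So these products act linearly independently.
\end{proof}

\subsection{Proof of Theorem \ref{main}(b,c)}
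Lift a basis of $\cF_0$ to $\cF$. By \S\ref{fin} and Nakayama's lemma, the lifts span $\cF_u$ for all $u$ in a Zariski neighborhood of $0$. By Proposition \ref{zero}, their images in $\End W$ are linearly independent on a smaller neighborhood. There $\cF_u\to\mathcal B_u$ is bijective. The characters of a commutative algebra of matrices are its joint eigenvalues, which gives (b).

If all sites are minuscule, then $\cF_0\cong\C^{\dim W}$. Semisimplicity persists on a Zariski neighborhood of $0$, which gives (c). \qed

\section{Verification of the recursion}\label{bax}

We prove Theorem \ref{baxter}. Since the $Z_i$ have simple roots, all $v(n)$ are vectors of zeros and ones, hence vertices. So $\cF_0$ is reduced, and $\cF$ is free near $u=0$. This gives the unique eigenvalue $t_m\in\C(z)[[u]]$ with constant term $t_m^n$.

Each $\mathbf a_j$ is divisible by $u_j$. Hence the equations $y_i=t_i/\bar\chi_{Y_{i,1}}(z)$ have a unique solution in $\C(z)[[u]]$. It satisfies $y_i(0)=y_i(\infty)=1$, by (E1) and because $\mathbf a_j(0)=\mathbf a_j(\infty)=u_j$. The first formula of \eqref{TQ} follows, as both of its sides satisfy \eqref{fused}.

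Put $Q_i(z)=\prod_{l\ge0}y_i(zq_i^{2l+1})$. Its coefficients are meromorphic on $\C$. Work modulo a fixed power of the ideal $(u)$. For all large $k$,
\begin{equation}\label{limit}
t_{m^{(k)}}(z)=\frac{Q_i(z)}{Q_i(zq_i^{2k})}\,\bar\chi_i^\infty(zq_i^{2k}).
\end{equation}
Near $0$, both $Q_i$ and $\bar\chi_i^\infty$ are regular and invertible. Letting $k$ grow, (E3) and \eqref{KR} show that $Z_iQ_i$ has no poles in $\C\setminus\Sigma$.

\emph{Rationality.} Let $|z_0|$ be large, and choose $k$ with $|q_i|^2<|z_0^2q_i^{2k}|\le1$. We claim that
\[
X_{m^{(k)}}(z_0)=L(m^{(k)})(z_0)\otimes L(m^{(k)})(q_i^{-2k}z_0^{-1})
\]
is simple. By \cite[Lemma 4.4]{He06}, each non-highest monomial of either factor is obtained from the highest one by $A_{i,aq_i}^{-1}$, where $Y_{i,a}$ is its last variable, and by further $A^{-1}$'s. By the choice of $k$, the number $aq_i^2$ has smaller modulus than every parameter in the two highest monomials. So in each non-highest monomial of the tensor product, the variables of smallest modulus have negative exponents. The $q$-character thus has only one dominant monomial, which proves the claim.

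Proposition \ref{fusion}(a), Lemma \ref{basic}(c) and \eqref{KR} now show that $T_{m^{(k)}}$ is regular at $z_0$. By \eqref{limit}, $Q_i$ is holomorphic for large $|z|$. It is bounded there, because $Q_i(z)=y_i(zq_i)Q_i(zq_i^2)$ and $y_i=1+O(z^{-1})$. So its coefficients are rational and regular at $\infty$.

\emph{The equation \eqref{refl}.} Put $w=zq_i^{2k}$. The symmetry $T_m(z^{-1})=T_{m^\sigma}(z)$ gives $t_{m^{(k)}}(z)=t_{m^{(k)}}(w^{-1})$. By \eqref{limit}, this means
\[
\frac{Q_i(z)Q_i(z^{-1})}{\bar\chi^\infty_i(z^{-1})}=\frac{Q_i(w)Q_i(w^{-1})}{\bar\chi_i^\infty(w)}.
\]
As $k\to\infty$, the right side tends to a constant. Replacing $z$ by $z^{-1}$ gives \eqref{refl}.

\emph{The recursion.} Suppose that the $Q_j$ are known below degree $d$ in $u$. Let $g_i$ be the part of degree $d$ of $\log(Q_i/Q_i^n)$. Its poles lie on $\Sigma$ and at the zeros of the polynomial $Z_iQ_i^n$.

Every term on the right of (E2) is divisible by some $u_j$. So (E2) gives the principal parts of $g_i(zq_i^{-1})-g_i(zq_i)$ on $\Sigma$, and hence those of $g_i$. Likewise, \eqref{refl} gives $g_i(z)+g_i(z^{-1})$ up to a constant. For each root $b$ of $Z_i$, exactly one of $b,b^{-1}$ is a zero of $Z_iQ_i^n$, and there are no other zeros. So the remaining principal parts of $g_i$ can be read off. Together with $g_i(0)=0$, they determine $g_i$. \qed

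\end{document}
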